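\documentclass[11pt,preprint]{elsarticle}
\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
\def\@oddfoot{\centerline{\thepage}}\let\@evenfoot\@oddfoot}
\makeatother
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\begin{frontmatter}
\title{Mixing and rigidity along arbitrary families of sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
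Let $\phi_1,\phi_2,\dots:\N\to\Z$ be any finite or countable family of sequences. For the generic Lebesgue measure preserving transformation $T:[0,1]\to[0,1]$ we determine all the subsequential limits of the multiple correlations
$$\mu(A_0\cap T^{-\phi_1(n)}A_1\cap\cdots\cap T^{-\phi_r(n)}A_r).$$
They are the marginals of stationary processes indexed by groups which record the linear relations among the sequences. When the sequences are asymptotically linearly independent, every self-joining of $T$ is such a limit. As a consequence we characterize, in terms of stationary random partitions, the vectors $(\lambda_j)$ for which the generic $T$ satisfies
$$\lim_{k\to\infty}\mu(A\cap T^{-\phi_j(n_k)}B)=(1-\lambda_j)\mu(A\cap B)+\lambda_j\mu(A)\mu(B)$$
along a sequence $(n_k)$ common to all $j$. These vectors form a rational polytope when the $\phi_j$ are finitely many multiples of $n$, while for quadratic polynomials it is undecidable whether a given vector occurs. The results extend theorems of R. Zelada and answer two of his questions with no assumption on the sequences.
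\end{abstract}
\begin{keyword}
Ergodic theory, generic transformation, joinings, rigidity sequence, random partition.
\end{keyword}
\end{frontmatter}
\tableofcontents

\section{Introduction}\label{Sec1}
Let $\mu$ be the Lebesgue measure on the Borel $\sigma$-algebra $\mathcal B$ of $[0,1]$. We write $\Aut=\Aut([0,1],\mathcal B,\mu)$ for the Polish group of invertible $\mu$-preserving transformations with the weak topology. Throughout the paper $J$ is either $\{1,\dots,N\}$ or $\N$, and $\Phi=(\phi_j)_{j\in J}$ is a family of sequences $\phi_j:\N\to\Z$. We put $J_0=J\cup\{0\}$ and $\phi_0=0$.

Given $\vec\lambda\in[0,1]^J$, let $\mathcal G(\Phi,\vec\lambda)$ be the set of those $T\in\Aut$ which admit an increasing sequence $(n_k)_{k\in\N}$ in $\N$ such that
\begin{equation}\label{1.Lambda}
\lim_{k\to\infty}\mu(A\cap T^{-\phi_j(n_k)}B)=(1-\lambda_j)\mu(A\cap B)+\lambda_j\mu(A)\mu(B)
\end{equation}
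for all $j\in J$ and $A,B\in\mathcal B$. St\"epin \cite{Stepin} showed that this set is a dense $G_\delta$ when $N=1$ and $\phi_1(n)=n$. Bergelson, Kasjan, and Lema\'nczyk \cite{BKL} studied polynomials with zero constant term and $\vec\lambda\in\{0,1\}^N$. The following theorem of Zelada allows several sequences and arbitrary $\vec\lambda$. The family $\Phi$ is \textbf{asymptotically independent} if $|\sum_ja_j\phi_j(n)|\to\infty$ for every non-trivial finite combination with integer coefficients.

\begin{thm}[{\cite[Theorem 1.2]{Z1}}]\label{1.Z1}
If $\phi_1,\dots,\phi_N$ are asymptotically independent, then $\mathcal G(\Phi,\vec\lambda)$ is a dense $G_\delta$ set for each $\vec\lambda\in[0,1]^N$.
\end{thm}

Zelada later weakened the independence assumption as follows. (For a recent application of the results of \cite{Z1}, see \cite{KSZ}.)

\begin{thm}[{\cite[Theorem 1.5]{Z2}}]\label{1.Z2}
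Suppose that every integer combination of $\phi_1,\dots,\phi_N$ has a limit in $\Z\cup\{\pm\infty\}$. Then $\mathcal G(\Phi,\vec\lambda)$ is a dense $G_\delta$ set for all $\vec\lambda\in[0,1]^N$ if and only if no combination tends to a non-zero integer and no combination having a coefficient $\pm1$ tends to $0$.
\end{thm}

Both theorems concern families for which \emph{all} vectors $\vec\lambda$ occur. They are proved by realizing the vectors in $\{0,1\}^N$ through spectral constructions and then forming convex combinations. For other families this does not give the whole answer. Take $\phi_1(n)=n$ and $\phi_2(n)=2n$. The vectors in $\{0,1\}^2$ which occur are $(0,0)$, $(1,0)$, and $(1,1)$, and their convex hull is given by $\lambda_2\leq\lambda_1$. We will see that the true condition is $\lambda_2\leq2\lambda_1$.

The goal of this paper is to find, for an arbitrary family $\Phi$, all the limits which the generic $T$ has along $\Phi$, including those of higher order. A \textbf{self-joining} of $T$ will be a Borel probability measure on $[0,1]^{J_0}$ whose one-dimensional marginals equal $\mu$ and which is invariant under applying $T$ to all coordinates. Let $\mathcal L(\Phi,T)$ be the set of self-joinings $\rho$ for which there is an increasing sequence $(n_k)_{k\in\N}$ with
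\begin{equation}\label{1.Multiple}
\lim_{k\to\infty}\mu(A_0\cap T^{-\phi_1(n_k)}A_1\cap\cdots\cap T^{-\phi_r(n_k)}A_r)=\rho(x_0\in A_0,\dots,x_r\in A_r)
\end{equation}
for all $r\in J$ and $A_0,\dots,A_r\in\mathcal B$.

Call an increasing sequence $(m_k)_{k\in\N}$ \textbf{stabilizing} if each finite integer combination $c+\sum_ja_j\phi_j(m_k)$ is either zero for all large $k$ or non-zero for all large $k$. Every increasing sequence has a stabilizing subsequence. The associated \textbf{limit group} $\Gamma$ is the additive group of these combinations, two of them being identified if they agree for all large $k$. We regard the $\phi_j$ as elements of $\Gamma$, and $\Z$ as the subgroup of constants. For example, a family of polynomials in $\Z[x]$ has a single limit group, namely the subgroup of $\Z[x]$ generated by $1$ and the $\phi_j$.

A \textbf{$\Gamma$-process over $T$} is a stationary family $(x_g)_{g\in\Gamma}$ of random variables, each with law $\mu$, such that $x_{g+1}=Tx_g$ almost surely for each $g\in\Gamma$. Let $\mathcal S(\Phi,T)$ be the set of laws of $(x_{\phi_j})_{j\in J_0}$, where $(x_g)$ ranges over all $\Gamma$-processes over $T$ and $\Gamma$ ranges over all limit groups. Our main result says that, for the generic $T$, the linear relations among the sequences are the only source of constraints on the limits.

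\begin{thm}\label{1.Main}
Let $\Phi$ be any finite or countable family of sequences. Then $\mathcal L(\Phi,T)\subseteq\mathcal S(\Phi,T)$ for every $T\in\Aut$, and
$$\{T\in\Aut\,|\,\mathcal L(\Phi,T)=\mathcal S(\Phi,T)\}$$
is a dense $G_\delta$ set.
\end{thm}

Under the hypothesis of Theorem \ref{1.Z1} there are no constraints at all, and this property characterizes independence.

\begin{thm}\label{1.Independent}
If $\Phi$ is asymptotically independent along some subsequence, then
$$\{T\in\Aut\,|\,\text{every self-joining of $T$ belongs to }\mathcal L(\Phi,T)\}$$
is a dense $G_\delta$ set. Otherwise this set contains no aperiodic transformation.
\end{thm}

\begin{rem}
Let $T$ belong to the set in Theorem \ref{1.Independent} and let $P_j$, $j\in J$, be any Markov operators commuting with $T$. Joining the corresponding two-fold self-joinings independently over the coordinate $x_0$, we obtain a sequence $(n_k)$ along which $T^{\phi_j(n_k)}\to P_j$ weakly for all $j$. Theorem \ref{1.Z1} is the case $P_j=(1-\lambda_j)I+\lambda_j\Theta$, where $\Theta f=\int f\,\mathrm d\mu$. For a single sequence, Theorem \ref{1.Independent} is close to known results. Ryzhikov \cite[Theorem 1.1]{Ryzhikov} showed that convex combinations of $\Theta$ and powers of $T$ are generic weak limits along any infinite set. King \cite{King} showed that convex combinations of powers approximate all two-fold self-joinings of the generic $T$ (see also \cite{Chaika}).
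\end{rem}

We now return to \eqref{1.Lambda}. A \textbf{stationary random partition} of a countable abelian group is a translation invariant Borel probability measure $\PP$ on the compact space of equivalence relations $\sim$ on that group (cf. \cite[Appendix A]{TD}). Given a limit group $\Gamma$, let $H\leq\Gamma$ be the subgroup generated by the $\phi_j$. Let $\Lambda_\Gamma$ be the set of $\vec\lambda\in[0,1]^J$ for which some stationary random partition of $H$ satisfies:
\begin{enumerate}[({A}1)]
\item $\PP(0\sim\phi_j)=1-\lambda_j$ for each $j\in J$.
\item For each non-zero constant $c\in H\cap\Z$, almost surely the relation $\sim$ is invariant under translation by $c$, and $0\not\sim\phi_j+c$ for all $j\in J_0$.
\end{enumerate}
Condition (A2) is vacuous if $H$ contains no non-zero constant, as happens for polynomials vanishing at $0$. Let $\Lambda(\Phi)$ be the union of the sets $\Lambda_\Gamma$ over all limit groups.

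\begin{thm}\label{1.Criterion}
For any $\Phi$ and any $\vec\lambda\in[0,1]^J$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\vec\lambda\in\Lambda(\Phi)$.
\item $\mathcal G(\Phi,\vec\lambda)$ is a dense $G_\delta$ set.
\item $\mathcal G(\Phi,\vec\lambda)$ contains an aperiodic transformation.
\end{enumerate}
Moreover, $\bigcap_{\vec\lambda\in\Lambda(\Phi)}\mathcal G(\Phi,\vec\lambda)$ is residual. For each limit group $\Gamma$ there is also a single increasing sequence $(n_k)_{k\in\N}$ such that, for every $\vec\lambda\in\Lambda_\Gamma$, some weakly mixing $T\in\Aut$ satisfies \eqref{1.Lambda} along it.
\end{thm}

If some $\lambda_j$ is positive, \eqref{1.Lambda} rules out non-constant eigenfunctions, so $T$ is weakly mixing and hence aperiodic. In this case $\mathcal G(\Phi,\vec\lambda)$ is either empty or a dense $G_\delta$ set. The last assertion of Theorem \ref{1.Criterion} extends \cite[Theorem 1.6]{Z1} and the corresponding part of \cite[Theorem 1.5]{Z2}.

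Questions 1.1 and 1.4 in \cite{Z2} ask which families realize a prescribed pattern of rigidity and mixing, and which families realize every $\vec\lambda$. They were answered there under convergence assumptions on the integer combinations. The next corollary answers them in general.

\begin{cor}\label{1.Cube}
Let $\phi_1,\dots,\phi_N:\N\to\Z$ be arbitrary.
\begin{enumerate}[(i)]
\item A vector $\vec\lambda\in\{0,1\}^N$ belongs to $\Lambda(\Phi)$ if and only if, in some limit group, the subgroup $H_0=\langle\phi_j\,|\,\lambda_j=0\rangle$ satisfies $H_0\cap\Z=\{0\}$, and $\phi_j\notin H_0+\Z$ whenever $\lambda_j=1$.
\item $\Lambda(\Phi)=[0,1]^N$ if and only if for each ordering of $\phi_1,\dots,\phi_N$ there is a limit group in which $H\cap\Z=\{0\}$ and no $\phi_j$ lies in the subgroup generated by its predecessors.
\end{enumerate}
\end{cor}

The limit group in (ii) may depend on the ordering. For instance, let $(\phi_1(n),\phi_2(n))$ equal $(n,2n)$ for odd $n$ and $(2n,n)$ for even $n$. Then every $\vec\lambda$ occurs, although no subsequence satisfies the condition in Theorem \ref{1.Z2}.

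One would like to replace (A1) and (A2) by an explicit finite list of inequalities. Our last result shows that this can be done when all the sequences are multiples of one sequence, and that it cannot be done in general.

\begin{thm}\label{1.Decidability}
\begin{enumerate}[(i)]
\item Let $\phi_j=b_j\psi$, $j\in\{1,\dots,N\}$, where $b_j\in\Z\setminus\{0\}$ and $\psi:\N\to\Z$ satisfies $|\psi(n)|\to\infty$. Then $\Lambda(\Phi)$ is a rational polytope which can be computed from $b_1,\dots,b_N$. For $\Phi=(\psi,b\psi)$ with $b\geq2$ it is $\{\vec\lambda\in[0,1]^2\,|\,\lambda_2\leq b\lambda_1\}$.
\item There is no algorithm which, given finitely many polynomials $\phi_j(n)=a_jn+b_jn^2$ with integer coefficients and rational numbers $\lambda_j\in[0,1]$, decides whether $\mathcal G(\Phi,\vec\lambda)$ is a dense $G_\delta$ set.
\end{enumerate}
\end{thm}

Our proofs use neither Gaussian systems nor Theorems \ref{1.Z1} and \ref{1.Z2}. The main step is Proposition \ref{3.Approximation}, which shows that any $\Gamma$-process over $T$ can be imitated by the powers of a small perturbation of $T$.

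The paper is organized as follows. Section \ref{Sec2} collects background material and a Baire category lemma. Section \ref{Sec3} contains the approximation result, from which Theorems \ref{1.Main} and \ref{1.Independent} are deduced in Section \ref{Sec4}. Theorem \ref{1.Criterion} and Corollary \ref{1.Cube} are proved in Section \ref{Sec5}, and Theorem \ref{1.Decidability} in Section \ref{Sec6}.

\section{Background on joinings and limit groups}\label{Sec2}
\subsection{Basic definitions}
For a countable set $I$, let $\mathcal M(I)$ be the set of Borel probability measures on $[0,1]^I$ all of whose one-dimensional marginals equal $\mu$. It is convex, and it is compact and metrizable in the weak-* topology. A \textbf{box} is a set $\{x\,|\,x_i\in A_i\text{ for }i\in F\}$ with $F\subseteq I$ finite and $A_i\in\mathcal B$. Every $\nu\in\mathcal M(I)$ satisfies
\begin{equation}\label{2.Boxes}
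|\nu(x_i\in A_i,\,i\in F)-\nu(x_i\in B_i,\,i\in F)|\leq\sum_{i\in F}\mu(A_i\triangle B_i).
\end{equation}
Hence convergence in $\mathcal M(I)$ is equivalent to convergence on all boxes, and also to convergence on the boxes whose sides are dyadic intervals.

For $h:I\to\Z$ and $T\in\Aut$, let $\Delta_h(T)\in\mathcal M(I)$ be the law of $(T^{h(i)}x)_{i\in I}$, where $x$ has law $\mu$. It depends continuously on $T$. We write $D_n(T)\in\mathcal M(J_0)$ for the law of $(T^{\phi_j(n)}x)_{j\in J_0}$. Thus $\mathcal L(\Phi,T)$ is the set of subsequential limits of $(D_n(T))_{n\in\N}$.

A measure $\nu\in\mathcal M(I)$ satisfies $x_{i'}=Tx_i$ almost surely if and only if $\nu(x_i\in A,x_{i'}\in B)=\mu(A\cap T^{-1}B)$ for all $A,B\in\mathcal B$. So this is a closed condition on the pair $(T,\nu)$. By \eqref{2.Boxes}, so is the condition that $\nu$ is a self-joining of $T$.

We will use the following classical facts (see \cite{Halmos}). A sequence $(R_k)$ converges to $T$ in $\Aut$ if and only if $\mu(E\cap R_k^{-1}E')\to\mu(E\cap T^{-1}E')$ for all dyadic intervals $E,E'$. The weakly mixing transformations form a dense $G_\delta$ set. The conjugacy class of any aperiodic transformation is dense.

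\subsection{The space of limit groups}
Let $\A$ be the free abelian group with basis $\{u\}\cup\{u_j\,|\,j\in J\}$, and put $u_0=0$. For $n\in\N$, define the homomorphism $h_n:\A\to\Z$ by $h_n(u)=1$ and $h_n(u_j)=\phi_j(n)$. We view subgroups of $\A$ as points of the compact metrizable space $\{0,1\}^{\A}$.

A sequence $(m_k)$ is stabilizing exactly when $\ker h_{m_k}$ converges to some subgroup $K$. Its limit group is then $\A/K$, which is torsion free. The set $\mathcal K$ of all subsequential limits of $(\ker h_n)_{n\in\N}$ is non-empty and compact. Note that $\Phi$ is asymptotically independent along some subsequence if and only if $\{0\}\in\mathcal K$.

Let $\mathcal Z$ be the set of triples $(T,K,\nu)\in\Aut\times\mathcal K\times\mathcal M(\A)$ such that $\nu$ is translation invariant and, $\nu$-almost surely,
\begin{equation}\label{2.Z}
x_u=Tx_0\qquad\text{and}\qquad x_a=x_0\ \text{ for all }a\in K.
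\end{equation}
By translation invariance, \eqref{2.Z} says that $x_a$ depends only on the coset $a+K$ and defines an $(\A/K)$-process over $T$. So if $\pi\nu$ denotes the law of $(x_{u_j})_{j\in J_0}$ under $\nu$, then
$$\mathcal S(\Phi,T)=\{\pi\nu\,|\,(T,K,\nu)\in\mathcal Z\text{ for some }K\in\mathcal K\}.$$
If $K_i\to K$ and $a\in K$, then $a\in K_i$ for all large $i$. It follows that $\mathcal Z$ is closed. Since $\mathcal K$ and $\mathcal M(\A)$ are compact,
\begin{equation}\label{2.Closed}
\{(T,\rho)\,|\,\rho\in\mathcal S(\Phi,T)\}\ \text{ is closed in }\Aut\times\mathcal M(J_0).
\end{equation}

\subsection{A category lemma}
The limits we want to realize depend on $T$. The next lemma, a variant of Fort's theorem on semicontinuous set-valued maps \cite{Fort}, allows for this.

\begin{lem}\label{2.Baire}
Let $(M,d)$ be a compact metric space, let $\mathcal F\subseteq\Aut\times M$ be closed, and let $f_n:\Aut\to M$, $n\in\N$, be continuous. Let $\mathcal O$ be the set of $T\in\Aut$ such that every $\rho$ with $(T,\rho)\in\mathcal F$ is a subsequential limit of $(f_n(T))_{n\in\N}$.
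\begin{enumerate}[(i)]
\item $\mathcal O$ is a $G_\delta$ set.
\item Suppose that for each $(T,\rho)\in\mathcal F$ there are $m_k\to\infty$ and $R_k\to T$ with $f_{m_k}(R_k)\to\rho$. Then $\mathcal O$ is dense.
\end{enumerate}
\end{lem}
\begin{proof}
\underline{(i)}: For $q\in\N$, the set of $(T,\rho)\in\mathcal F$ with $d(f_n(T),\rho)\geq1/q$ for all $n\geq q$ is closed. As $M$ is compact, its projection to $\Aut$ is closed too. The complement of $\mathcal O$ is the union of these projections.

\underline{(ii)}: For $q\in\N$ and $V$ in a countable base of $M$, the set $B_{V,q}=\bigcup_{n\geq q}f_n^{-1}V$ is open, so its boundary is nowhere dense. Let $T$ lie outside all these boundaries, and let $(T,\rho)\in\mathcal F$. If $\rho\in V$, the hypothesis places $T$ in the closure of $B_{V,q}$, and therefore in $B_{V,q}$, for every $q$. Thus $\rho$ is a subsequential limit of $(f_n(T))$. This shows that $\mathcal O$ is residual.
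\end{proof}

\section{Approximating stationary processes by the powers of a transformation}\label{Sec3}
In this section all processes take values in $[0,1]$ and have one-dimensional marginals equal to $\mu$.

We first show that a stationary process on $\Z^d$ can be transferred to $\Z$ along any homomorphism with no short vectors in its kernel. The idea is to cover $\Z$ by randomly placed images of a large cube. The covering plays the role of a Rokhlin tower, and we choose it by a minimal label rule familiar from min-wise hashing \cite{Broder}.

\begin{lem}\label{3.Transfer}
Let $F\subseteq\Z^d$ be a finite set containing $0$ and let $\epsilon>0$. There is a finite set $W\subseteq\Z^d$ with the following property. For any stationary process $(x_v)_{v\in\Z^d}$ and any homomorphism $h:\Z^d\to\Z$ which is injective on $W$, there is a stationary process $(z_p)_{p\in\Z}$ such that for every Borel set $B\subseteq[0,1]^F$,
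$$\big|\PP\big((z_{h(v)})_{v\in F}\in B\big)-\PP\big((x_v)_{v\in F}\in B\big)\big|\leq\epsilon.$$
\end{lem}
\begin{proof}
Choose a cube $Q\subseteq\Z^d$ so large that the sets
$$W=\bigcup_{v\in F}(Q-v)\qquad\text{and}\qquad W'=\bigcap_{v\in F}(Q-v)$$
satisfy $|W'|\geq(1-\epsilon)|W|$. Note that $Q\subseteq W$. Let $h$ be injective on $W$.

For each $m\in\Z$ take a label $U_m$, uniformly distributed in $[0,1]$, and a copy $(x^{(m)}_v)_{v\in\Z^d}$ of the given process, all of them independent. For $p\in\Z$, let $q(p)$ be the almost surely unique $q\in Q$ which minimizes $U_{p-h(q)}$. Set
$$z_p=x^{(p-h(q(p)))}_{q(p)}.$$
So $p$ selects, among the sets $m+h(Q)$ containing it, the one with the least label, and reads its value from the copy attached to that set. The process $(z_p)$ is a shift-equivariant function of an i.i.d. sequence, so it is stationary. Conditionally on the labels, each $z_p$ has law $\mu$.

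Let $w$ be the element of $W$ which minimizes $U_{-h(w)}$. It is uniformly distributed in $W$, so $\PP(w\in W')\geq1-\epsilon$. Suppose that $w\in W'$ and let $v\in F$. For each $q\in Q$ we have $h(v)-h(q)=-h(q-v)$ with $q-v\in W$. Since $w+v\in Q$, it follows that $q(h(v))=w+v$. Thus
$$z_{h(v)}=x^{(-h(w))}_{w+v}\qquad\text{for all }v\in F.$$
Now $w$ is a function of the labels, and the given process is stationary. Therefore, conditionally on the event $\{w\in W'\}$, the family $(z_{h(v)})_{v\in F}$ has the same law as $(x_v)_{v\in F}$. The estimate follows.
\end{proof}

Let $\mathcal D_\ell$ be the algebra generated by the dyadic intervals of length $2^{-\ell}$.

\begin{lem}\label{3.Model}
For any stationary process $(z_p)_{p\in\Z}$ and any $\ell\in\N$ there is an $R\in\Aut$ such that
$$\mu(R^{-p_1}E_1\cap\cdots\cap R^{-p_s}E_s)=\PP(z_{p_1}\in E_1,\dots,z_{p_s}\in E_s)$$
for all $s\in\N$, $p_1,\dots,p_s\in\Z$, and $E_1,\dots,E_s\in\mathcal D_\ell$.
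\end{lem}
\begin{proof}
Let $\eta$ be the law of the process and let $S$ be the shift on $[0,1]^\Z$. The measure $\eta$ has no atoms, and $\eta(z_0\in E)=\mu(E)$ for each atom $E$ of $\mathcal D_\ell$. Apply the isomorphism theorem for atomless standard measure spaces \cite[Theorem 17.41]{Kechris} to each of these sets. We obtain an isomorphism $\iota:([0,1]^\Z,\eta)\to([0,1],\mu)$ which carries $\{z_0\in E\}$ onto $E$, modulo null sets, for all $E\in\mathcal D_\ell$. Take $R=\iota S\iota^{-1}$.
\end{proof}

\begin{prop}\label{3.Approximation}
Let $(m_k)_{k\in\N}$ be a stabilizing sequence with limit group $\Gamma$. Let $(x_g)_{g\in\Gamma}$ be a $\Gamma$-process over $T\in\Aut$ and let $\rho$ be the law of $(x_{\phi_j})_{j\in J_0}$. Then there are $R_k\in\Aut$, $k\in\N$, such that
$$R_k\to T\qquad\text{and}\qquad D_{m_k}(R_k)\to\rho.$$
\end{prop}
\begin{proof}
Fix $\ell\in\N$. Let $I=\{j\in J_0\,|\,j\leq\ell\}$ and $F=\{1\}\cup\{\phi_j\,|\,j\in I\}\subseteq\Gamma$. The subgroup generated by $F$ is finitely generated and torsion free, so we identify it with $\Z^d$. Let $W$ be given by Lemma \ref{3.Transfer} for $F$ and $\epsilon=1/\ell$.

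Represent each element of a basis of $\Z^d$ by an integer combination of $1$ and the $\phi_j$. Evaluating these combinations at $m_k$ defines a homomorphism $\tilde h_k:\Z^d\to\Z$. By the definition of $\Gamma$, there is a $k_\ell$ such that for all $k\geq k_\ell$:
\begin{enumerate}[(a)]
\item $\tilde h_k(1)=1$, and $\tilde h_k(\phi_j)=\phi_j(m_k)$ for $j\in I$.
\item $\tilde h_k$ does not vanish on any non-zero element of $W-W$, so it is injective on $W$.
\end{enumerate}
For $k\geq k_\ell$, apply Lemma \ref{3.Transfer} to $\tilde h_k$ and $(x_v)_{v\in\Z^d}$, and then apply Lemma \ref{3.Model}. Since $x_1=Tx_0$, we get $R_{k,\ell}\in\Aut$ such that for all $E,E',E_j\in\mathcal D_\ell$,
$$\big|\mu(E\cap R_{k,\ell}^{-1}E')-\mu(E\cap T^{-1}E')\big|\leq\frac1\ell$$
and
$$\Big|\mu\Big(\bigcap_{j\in I}R_{k,\ell}^{-\phi_j(m_k)}E_j\Big)-\rho(x_j\in E_j,\,j\in I)\Big|\leq\frac1\ell.$$
We may assume that $k_1<k_2<\cdots$. Put $R_k=R_{k,\ell}$ for $k_\ell\leq k<k_{\ell+1}$, and $R_k=T$ for $k<k_1$. The two estimates give the two required limits.
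\end{proof}

\section{The proofs of Theorems \ref{1.Main} and \ref{1.Independent}}\label{Sec4}
\begin{proof}[Proof of Theorem \ref{1.Main}]
Let $T\in\Aut$ and suppose that $D_{n_k}(T)\to\rho$. Passing to a subsequence, we may assume that $\ker h_{n_k}\to K\in\mathcal K$ and $\Delta_{h_{n_k}}(T)\to\nu\in\mathcal M(\A)$. Each $\Delta_{h_{n_k}}(T)$ is translation invariant and satisfies $x_u=Tx_0$. Given $a\in K$, it also satisfies $x_a=x_0$ once $k$ is large. Hence $(T,K,\nu)\in\mathcal Z$. As $\pi\Delta_{h_n}(T)=D_n(T)$, we have $\rho=\pi\nu\in\mathcal S(\Phi,T)$.

Now apply Lemma \ref{2.Baire} with $M=\mathcal M(J_0)$, $f_n=D_n$, and $\mathcal F$ the closed set in \eqref{2.Closed}. The hypothesis of part (ii) is Proposition \ref{3.Approximation}. So the transformations with $\mathcal S(\Phi,T)\subseteq\mathcal L(\Phi,T)$ form a dense $G_\delta$ set.
\end{proof}

For Theorem \ref{1.Independent} we need a version for higher order self-joinings of the result of King \cite{King} mentioned in the Introduction.

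\begin{lem}\label{4.King}
For all $T$ in a dense $G_\delta$ set, every self-joining of $T$ lies in the closed convex hull of the measures $\Delta_h(T)$, where $h:J_0\to\Z$ is finitely supported and $h(0)=0$.
\end{lem}
\begin{proof}
List the rational convex combinations of the maps $T\mapsto\Delta_h(T)$ as $(f_n)_{n\in\N}$, repeating each one infinitely often. By Lemma \ref{2.Baire}(i), the set of $T$ with the stated property is $G_\delta$. It is invariant under conjugation, so it suffices to show that it contains one aperiodic transformation.

Identify $[0,1]$ with the circle and let $Tx=x+\alpha$ with $\alpha$ irrational. Since $\Z\alpha$ is dense, a self-joining $\rho$ of $T$ is invariant under adding any one element of the circle to all coordinates. So under $\rho$ the variable $x_0$ is independent of $(x_j-x_0)_{j\in J_0}$. It follows that $\rho$ is an average of laws of families $(x+t_j)_{j\in J_0}$, where $x$ has law $\mu$ and the $t_j$ are constants with $t_0=0$. Again by the density of $\Z\alpha$, each such law is a limit of measures $\Delta_h(T)$.
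\end{proof}

\begin{proof}[Proof of Theorem \ref{1.Independent}]
The set in question is $G_\delta$ by Lemma \ref{2.Baire}(i).

Suppose first that $\{0\}\in\mathcal K$. For each $T$, the set $\{\pi\nu\,|\,(T,\{0\},\nu)\in\mathcal Z\}$ is a compact convex subset of $\mathcal S(\Phi,T)$. It contains $\Delta_h(T)$ whenever $h:J_0\to\Z$ has $h(0)=0$. Indeed, take $\nu=\Delta_{h'}(T)$, where $h':\A\to\Z$ is the homomorphism with $h'(u)=1$ and $h'(u_j)=h(j)$. Thus, if $T$ satisfies the conclusions of Lemma \ref{4.King} and Theorem \ref{1.Main}, every self-joining of $T$ lies in $\mathcal S(\Phi,T)=\mathcal L(\Phi,T)$.

Suppose now that $\{0\}\notin\mathcal K$. The open sets $\{K\,|\,a\in K\}$, $a\in\A\setminus\{0\}$, cover $\mathcal K$. So there is a finite set $F\subseteq\A\setminus\{0\}$ which meets every $K\in\mathcal K$. Finitely many non-zero affine functions on $\Z^r$ have a common non-zero point, so there is a homomorphism $h:\A\to\Z$ with $h(u)=1$ which vanishes nowhere on $F$.

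Let $T$ be aperiodic and assume that the self-joining $\pi\Delta_h(T)$ lies in $\mathcal L(\Phi,T)$. By Theorem \ref{1.Main} there is $(T,K,\nu)\in\mathcal Z$ such that $x_{u_j}=T^{h(u_j)}x_0$ holds $\nu$-almost surely for all $j$. Translation invariance gives $x_a=T^{h(a)}x_0$ for all $a\in\A$. Taking $a\in F\cap K$, we get $T^{h(a)}x_0=x_0$ almost surely with $h(a)\neq0$, a contradiction.
\end{proof}

\section{Partial mixing and stationary random partitions}\label{Sec5}
For $\lambda\in[0,1]$ let $\theta_\lambda$ be the measure on $[0,1]^2$ with
$$\theta_\lambda(A\times B)=(1-\lambda)\mu(A\cap B)+\lambda\mu(A)\mu(B).$$

\subsection{From partitions to processes and back}
The construction below colors the classes of a random partition independently, as in the divide and color models of \cite{ST}.

\begin{lem}\label{5.Dictionary}
Let $\Gamma$ be a limit group, $T\in\Aut$, and $\vec\lambda\in[0,1]^J$. If $\vec\lambda\in\Lambda_\Gamma$, there is a $\Gamma$-process over $T$ in which $(x_0,x_{\phi_j})$ has law $\theta_{\lambda_j}$ for each $j\in J$. The converse holds when $T$ is aperiodic.
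\end{lem}
\begin{proof}
Take a stationary random partition of $H$ satisfying (A1) and (A2), and let $Z=H\cap\Z$. By (A2) and stationarity, almost surely $Z$ permutes the classes and $g\not\sim g+c$ for all $g\in H$ and $c\in Z\setminus\{0\}$. So $Z$ acts freely on the set of classes.

Given the partition, select one class $C$ from each $Z$-orbit (measurably, by means of an enumeration of $H$). Attach to the selected classes independent random variables $\xi_C$ with law $\mu$, and put
$$x_g=T^c\xi_C\qquad\text{for }g\in C+c,\ c\in Z.$$
Changing the selection amounts to replacing each $\xi_C$ by its image under a power of $T$. Hence the conditional law of $(x_g)_{g\in H}$ given the partition does not depend on the selection, and so $(x_g)_{g\in H}$ is stationary. Its law is also invariant under applying $T$ to all coordinates, and $x_{g+c}=T^cx_g$ for $c\in Z$. It follows that the formula
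$$x_{g+m}=T^mx_g,\qquad g\in H,\ m\in\Z,$$
consistently defines a $\Gamma$-process over $T$.

If $0\sim\phi_j$, then $x_0=x_{\phi_j}$. If $0\not\sim\phi_j$, then by (A2) the classes of $0$ and $\phi_j$ lie in different $Z$-orbits, so $x_0$ and $x_{\phi_j}$ are conditionally independent. In both cases each variable has conditional law $\mu$. By (A1), $(x_0,x_{\phi_j})$ has law $\theta_{\lambda_j}$.

Conversely, let $T$ be aperiodic and let $(x_g)$ be a process as in the statement. Declare $g\sim g'$ if $x_g=x_{g'}$. This defines a stationary random partition of $H$. It satisfies (A1), because the diagonal is $\mu\otimes\mu$-null. For $c\in Z\setminus\{0\}$, the identity $x_{g+c}=T^cx_g$ shows that $\sim$ is invariant under translation by $c$. Finally, the set $\{(x,y)\,|\,x=T^cy\}$ is null for every $\theta_\lambda$, since $T$ is aperiodic. So almost surely $0\not\sim\phi_j+c$ for all $j\in J_0$, and (A2) holds.
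\end{proof}

\subsection{The proofs of Theorem \ref{1.Criterion} and Corollary \ref{1.Cube}}
\begin{proof}[Proof of Theorem \ref{1.Criterion}]
Let $M=\mathcal M(\{0,1\})^J$, with a compatible metric $d$. Let $f_n(T)\in M$ be the family of the laws of $(x,T^{\phi_j(n)}x)$, $j\in J$, and let $\theta(\vec\lambda)=(\theta_{\lambda_j})_{j\in J}$. Then \eqref{1.Lambda} says that $f_{n_k}(T)\to\theta(\vec\lambda)$. By Lemma \ref{2.Baire}(i) with $\mathcal F=\Aut\times\{\theta(\vec\lambda)\}$, the set $\mathcal G(\Phi,\vec\lambda)$ is always $G_\delta$.

By Lemma \ref{5.Dictionary}, each $T$ with $\mathcal L(\Phi,T)=\mathcal S(\Phi,T)$ belongs to $\mathcal G(\Phi,\vec\lambda)$ for every $\vec\lambda\in\Lambda(\Phi)$. In view of Theorem \ref{1.Main}, this proves (i)$\implies$(ii) and the residuality of the intersection. The implication (ii)$\implies$(iii) holds because the weakly mixing transformations are residual. To prove (iii)$\implies$(i), let an aperiodic $T$ satisfy \eqref{1.Lambda} and pass to a subsequence along which $D_{n_k}(T)$ converges. The limit lies in $\mathcal S(\Phi,T)$ by Theorem \ref{1.Main}, so $\vec\lambda\in\Lambda(\Phi)$ by Lemma \ref{5.Dictionary}.

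It remains to prove the last assertion. Let $(m_k)$ be a stabilizing sequence with limit group $\Gamma$, and assume that $\Lambda_\Gamma\neq\emptyset$. The stationary random partitions satisfying (A2) form a compact set, so $\Lambda_\Gamma$ is compact. Choose a continuous surjection $\kappa$ from the Cantor set $\mathcal C$ onto $\Lambda_\Gamma$.

Let $\mathcal Y$ be the Polish space of continuous maps $y:\mathcal C\to\Aut$ with the topology of uniform convergence. The locally constant maps are dense in $\mathcal Y$. Therefore $\{y\,|\,y(\mathcal C)\subseteq U\}$ is open and dense whenever $U\subseteq\Aut$ is. So for a residual set of $y\in\mathcal Y$, all the values of $y$ are weakly mixing. For $q\in\N$ consider the open set
$$\mathcal Y_q=\bigcup_{k\geq q}\Big\{y\in\mathcal Y\,\Big|\,\max_{s\in\mathcal C}d\big(f_{m_k}(y(s)),\theta(\kappa(s))\big)<\frac1q\Big\}.$$

We claim that $\mathcal Y_q$ is dense. Let $y$ be locally constant. Partition $\mathcal C$ into finitely many clopen sets $\mathcal C_i$, on each of which $y$ is constant and $\theta\circ\kappa$ has oscillation less than $1/(2q)$. Pick $s_i\in\mathcal C_i$. By Lemma \ref{5.Dictionary} and Proposition \ref{3.Approximation}, there are $R_k^{(i)}\to y(s_i)$ with $f_{m_k}(R^{(i)}_k)\to\theta(\kappa(s_i))$. The maps which equal $R_k^{(i)}$ on $\mathcal C_i$ converge to $y$, and they lie in $\mathcal Y_q$ for large $k$. This proves the claim.

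By Baire's theorem, some $y\in\bigcap_q\mathcal Y_q$ has only weakly mixing values. There is then a subsequence $(n_k)$ of $(m_k)$ with $f_{n_k}(y(s))\to\theta(\kappa(s))$ for all $s\in\mathcal C$, as required.
\end{proof}

For a stationary random partition of $H$, put $\delta(g)=\PP(0\not\sim g)$. Stationarity gives $\delta(-g)=\delta(g)$, and together with transitivity it gives $\delta(g+g')\leq\delta(g)+\delta(g')$. Hence, under (A1),
\begin{equation}\label{5.Triangle}
\delta\Big(\sum_ja_j\phi_j\Big)\leq\sum_j|a_j|\lambda_j.
\end{equation}

\begin{proof}[Proof of Corollary \ref{1.Cube}]
\underline{(i)}: If $H_0$ has the stated properties, the partition of $H$ into cosets of $H_0$ satisfies (A1) and (A2). Conversely, let $\vec\lambda\in\Lambda_\Gamma$. By \eqref{5.Triangle}, $\delta$ vanishes on $H_0$. By (A1) and (A2), $\delta$ equals $1$ at each non-zero constant in $H$, and at each $\phi_j+c$ with $\lambda_j=1$ and $c\in H\cap\Z$. So none of these elements lies in $H_0$. As $\phi_j+c\in H_0$ forces $c\in H$, the stated properties follow.

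\underline{(ii)}: Assume the condition and let $\vec\lambda\in[0,1]^N$. After reindexing, $\lambda_1\leq\cdots\leq\lambda_N$. Take a limit group which corresponds to this ordering, so that (A2) is vacuous. As in St\"epin's interpolation argument, let $t$ be uniformly distributed in $[0,1]$ and partition $H$ into the cosets of $\langle\phi_i\,|\,\lambda_i<t\rangle$. If $\lambda_j\geq t$, all generators of this subgroup precede $\phi_j$. Hence $0\sim\phi_j$ if and only if $\lambda_j<t$, and (A1) holds.

Suppose now that the condition fails for some ordering, say the natural one. Then each limit group satisfies a relation of one of the forms
$$\sum_{j=1}^Na_j\phi_j=c\ \text{ with }c\in\Z\setminus\{0\},\qquad\text{or}\qquad\sum_{j<i}a_j\phi_j=\phi_i.$$
Each relation defines an open subset of the compact space $\mathcal K$, so finitely many relations suffice. Let $B\geq1$ bound $\sum_j|a_j|$ in all of them and put $\lambda_j=(2B)^{j-N-1}$. If $\vec\lambda\in\Lambda_\Gamma$, then by \eqref{5.Triangle} a relation of the first form gives $1=\delta(c)\leq1/2$, and a relation of the second form gives $\lambda_i\leq\lambda_i/2$. Both are impossible, so $\vec\lambda\notin\Lambda(\Phi)$.
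\end{proof}

\section{Families of linear and quadratic polynomials}\label{Sec6}
\subsection{Multiples of a single sequence}
\begin{proof}[Proof of Theorem \ref{1.Decidability}(i)]
Absorbing a common factor into $\psi$, we may assume that $\gcd(b_1,\dots,b_N)=1$. There is a single limit group, and $H=\Z\psi$ contains no non-zero constant. So $\vec\lambda\in\Lambda(\Phi)$ if and only if some stationary random partition of $\Z$ has $\PP(0\not\sim|b_j|)=\lambda_j$ for all $j$.

Let $L=\max_j|b_j|$. Let $\mathcal P$ be the set of probability distributions on the equivalence relations on $\{0,\dots,L\}$ for which the restrictions to $\{0,\dots,L-1\}$ and to $\{1,\dots,L\}$ have the same law up to translation. This is an explicit rational polytope, and every stationary random partition of $\Z$ restricts to an element of it.

Conversely, an element of $\mathcal P$ defines a stationary Markov chain of equivalence relations on the windows $\{i,\dots,i+L\}$, $i\in\Z$, in which each relation has the given law and consecutive relations agree on their overlap. If two equivalence relations agree on the intersection of their domains, the equivalence relation they generate restricts to each of them. By induction, the equivalence relation on $\Z$ generated by the chain restricts to the given relation on each window. So every element of $\mathcal P$ extends to a stationary random partition. Therefore $\Lambda(\Phi)$ is the image of $\mathcal P$ under an explicit rational linear map.

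For $\Phi=(\psi,b\psi)$, the inequality $\lambda_2\leq b\lambda_1$ follows from \eqref{5.Triangle}. The polygon it cuts from $[0,1]^2$ has vertices $(0,0)$, $(1,0)$, $(1,1)$, and $(1/b,1)$. They are realized, respectively, by the partition with one class, the residue classes modulo $b$, the singletons, and the partition into intervals of length $b$ with a uniformly random offset.
\end{proof}

\subsection{Encoding the domino problem}
Let $e_1,e_2$ be the standard basis of $\Z^2$. A \textbf{domino system} consists of a finite set $\mathcal T$ and two sets $\mathcal R_1,\mathcal R_2\subseteq\mathcal T\times\mathcal T$. A \textbf{tiling} is a map $t:\Z^2\to\mathcal T$ with $(t(p),t(p+e_i))\in\mathcal R_i$ for all $p$ and $i$. By Berger's theorem \cite{Berger}, no algorithm decides whether a domino system has a tiling.

Reductions from this problem are known for marginals of stationary random fields \cite{GKLS,WN} and for translational tilings \cite{GT}. Our encoding by constraints on differences is in the spirit of \cite{GT}. The additional difficulty here is that we may prescribe only the probabilities $\PP(0\sim w)$, and must prescribe them exactly, without knowing the frequencies of the tiles.

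Fix a domino system. Replace $\mathcal T$ by $\mathcal T\times(\Z/3\Z)^2$, and require the second component to increase by $e_i$ in the direction $e_i$. This does not affect the existence of a tiling. So we may assume that no $\mathcal R_i$ contains a pair $(t,t)$, and that every tiling is injective on each $3\times3$ square.

Write $\mathcal T=\{1,\dots,|\mathcal T|\}$ and let $m=4^{|\mathcal T|+1}$. By the uniqueness of expansions in base $4$,
\begin{equation}\label{6.Sidon}
\text{the residue }4^{t_1}+4^{t_2}+4^{t_3}\bmod m\text{ determines the multiset }\{t_1,t_2,t_3\}\text{ of elements of }\mathcal T.
\end{equation}
In particular, each element of $D=\{4^s-4^t\,|\,s,t\in\mathcal T,\ s\neq t\}\subseteq\Z/m\Z$ is non-zero and determines the pair $(s,t)$. Let $V=\{-2,\dots,2\}^2\setminus\{0\}$. Define sets $C_v\subseteq D$, $v\in V$, by
$$C_{e_i}=\{4^s-4^t\,|\,(t,s)\in\mathcal R_i\}\quad(i=1,2),\qquad C_v=D\quad\text{for all other }v.$$
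Call a function $c$ from a subset of $\Z^2$ to $\Z/m\Z$ \textbf{legal} if $c(p+v)-c(p)\in C_v$ whenever $v\in V$ and both points lie in its domain.

\begin{lem}\label{6.Legal}
The domino system has a tiling if and only if there is a legal function on $\Z^2$.
\end{lem}
\begin{proof}
If $t$ is a tiling, then $c(p)=4^{t(p)}$ is legal. For the converse we first prove a claim.

\emph{Claim.} Let $y_0,\dots,y_r\in\Z/m\Z$, $r\geq2$, satisfy $y_i-y_j\in D$ for $i\neq j$. Then there are $b\in\Z/m\Z$ and $\varepsilon\in\{\pm1\}$ such that each $y_i$ has the form $b+\varepsilon4^t$ with $t\in\mathcal T$. The pair $(b,\varepsilon)$ is determined by any three of the $y_i$.

Write $y_i-y_0=4^{s_i}-4^{t_i}$ for $i\geq1$. Take distinct $i,j\geq1$ and write $y_i-y_j=4^s-4^t$. By \eqref{6.Sidon}, $\{s_i,t_j,t\}=\{t_i,s_j,s\}$ as multisets. If we had both $s_i\neq s_j$ and $t_i\neq t_j$, then $s_i=s=t_j$, and $s$ would occur at least twice on the left and only once on the right. So any two of the distinct pairs $(s_i,t_i)$ agree in exactly one coordinate. It follows that they all agree in the same coordinate. If all $t_i$ are equal, take $\varepsilon=1$ and $b=y_0-4^{t_1}$. If all $s_i$ are equal, take $\varepsilon=-1$ and $b=y_0+4^{s_1}$. For any admissible $(b,\varepsilon)$, the representations of $y_1-y_0$ and $y_2-y_0$ share their negative term if $\varepsilon=1$ and their positive term if $\varepsilon=-1$, and the shared term determines $b$. The same applies to any three of the $y_i$, so the claim is proved.

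Now let $c$ be legal on $\Z^2$. The claim applies to the values of $c$ on each $3\times3$ square. Neighboring squares share six points, so $(b,\varepsilon)$ is the same for all squares. Thus $c(p)=b+\varepsilon4^{t(p)}$ for some $t:\Z^2\to\mathcal T$. By the definition of $C_{e_1}$ and $C_{e_2}$, the map $p\mapsto t(\varepsilon p)$ is a tiling.
\end{proof}

For $p=(p_1,p_2)\in\Z^2$ and $d\in\Z$, write $[p,d]=(20mp_1+d,\,p_2)\in\Z^2$. This expression is additive in $(p,d)$, and it determines $(p,d)$ when $|d|<10m$. Consider the following finitely many conditions on a stationary random partition of $\Z^2$:
\begin{align}
\PP(0\sim[0,d])&=0&&\text{for }0<d<4m,\label{6.C1}\\
\PP(0\sim[e_i,d])&=\frac{m-|d|}{m^2}&&\text{for }i\in\{1,2\}\text{ and }|d|<m,\label{6.C2}\\
\PP(0\sim[2v,d])&=0&&\text{for }v\in V\text{ and }|d|<8m\text{ with }(d\bmod m)\notin C_v.\label{6.C3}
\end{align}

\begin{lem}\label{6.Partition}
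There is a stationary random partition of $\Z^2$ satisfying \eqref{6.C1}--\eqref{6.C3} if and only if there is a legal function on $\Z^2$.
\end{lem}
\begin{proof}
Suppose that such a random partition exists. By \eqref{6.C1} and stationarity, almost surely no two equivalent points differ by $[0,d]$ with $0<|d|<4m$. So for fixed $z\in\Z^2$ and $i\in\{1,2\}$, the events $\{z\sim z+[e_i,d]\}$, $|d|<m$, are almost surely disjoint. By \eqref{6.C2} their probabilities add up to $1$. Hence, almost surely, each $z$ is equivalent to exactly one point $\sigma_i(z)$ of the form $z+[e_i,d]$ with $|d|<m$. Fix a realization with these properties in which, moreover, no two equivalent points differ by a vector listed in \eqref{6.C3}.

The points $\sigma_1\sigma_2(z)$ and $\sigma_2\sigma_1(z)$ are equivalent and differ by $[0,d]$ with $|d|<4m$, so they coincide. For $p$ in the quadrant $\Z_{\geq0}^2$ we can therefore write
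$$\sigma_1^{p_1}\sigma_2^{p_2}(0)=[p,f(p)],\qquad\text{where }|f(p+e_i)-f(p)|<m\text{ for }i=1,2.$$
All these points are equivalent. If $v\in V$ and $p,p+v$ lie in the quadrant, then $d=f(2p+2v)-f(2p)$ satisfies $|d|<8m$, and so $(d\bmod m)\in C_v$. Thus $c(p)=f(2p)\bmod m$ is legal on the quadrant. Any subsequential limit of the translates $p\mapsto c(p+(k,k))$ is legal on $\Z^2$.

Conversely, let $c$ be legal on $\Z^2$. Take independent uniformly distributed $\beta_\eta\in\Z/m\Z$, $\eta\in\{0,1\}^2$, and define $\tilde c(2p+\eta)=c(p)+\beta_\eta$. For every $p\in\Z^2$,
\begin{enumerate}[(a)]
\item $\tilde c(p+2v)-\tilde c(p)\in C_v$ for $v\in V$, and
\item $\tilde c(p+e_i)-\tilde c(p)$ is uniformly distributed in $\Z/m\Z$ for $i=1,2$.
\end{enumerate}
Each point of $\Z^2$ can be written uniquely as $[p,ms+r]$ with $0\leq s<20$ and $0\leq r<m$. Declare
$$[p,ms+r]\sim[p',ms'+r']\iff s=s'\ \text{ and }\ r'-r\equiv\tilde c(p')-\tilde c(p)\pmod m.$$
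Two such equivalent points differ by $[p'-p,r'-r]$, where $|r'-r|<m$. So they never differ by a vector listed in \eqref{6.C1}, nor, by (a), by a vector listed in \eqref{6.C3}.

For $z=[p,ms+r]$ and $|d|<m$, property (b) shows that $\PP(z\sim z+[e_i,d])$ equals $1/m$ if $0\leq r+d<m$, and equals $0$ otherwise. Here $r$ is the first coordinate of $z$ modulo $m$. So the average of this probability over $z\in[0,km)^2$ is $(m-|d|)/m^2$ for every $k\in\N$. Average the laws of the translates of $\sim$ by $-z$ over these squares, and take a subsequential weak-* limit as $k\to\infty$. The limit is a stationary random partition. It satisfies \eqref{6.C1}--\eqref{6.C3}, because the events $\{0\sim w\}$ are clopen.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.Decidability}(ii)]
Given a domino system, list the vectors occurring in \eqref{6.C1}--\eqref{6.C3} as $(a_1,b_1),\dots,(a_N,b_N)$, and let $1-\lambda_j$ be the probability prescribed for the $j$th vector. These data are rational and can be computed from the domino system.

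Put $\phi_j(n)=a_jn+b_jn^2$. The list contains $(1,0)$ and $(0,1)$, so $H=\Z n\oplus\Z n^2\cong\Z^2$, and (A2) is vacuous. By Theorem \ref{1.Criterion} and Lemmas \ref{6.Legal} and \ref{6.Partition}, $\mathcal G(\Phi,\vec\lambda)$ is a dense $G_\delta$ set if and only if the domino system has a tiling. Berger's theorem completes the proof.
\end{proof}

\end{document}
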